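# Large deviations and rare-event simulation in rough random potentials: a trapping transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a diffusion at temperature $\varepsilon$ in a random potential with roughness on scale $\delta\ll\varepsilon$. Dupuis, Spiliopoulos and Wang conjectured that its large deviations are those of the homogenized diffusion, and that their corrector-based importance sampler is asymptotically optimal. We show that both statements are false in general. For bounded potentials of finite range, in every dimension $d$, we prove a quenched large deviation principle whose rate function depends on $\alpha=\lim(\varepsilon/\delta)^d/\log(1/\varepsilon)\in[0,\infty]$. Both conjectures hold when $\alpha=\infty$. When $\alpha<\infty$, rare traps can change the rate function, and the corrector sampler can have exponentially growing variance. We construct a sampler from local linear problems that is asymptotically optimal, in all moments, for every $\alpha$.

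## 1. Introduction and results

### 1.1. Background

Let $b:\mathbb R^d\to\mathbb R^d$ be bounded and Lipschitz, and consider

$$dX_t=\Big[-\frac\varepsilon\delta\nabla Q\Big(\frac{X_t}\delta\Big)+b(X_t)\Big]dt+\sqrt{2\varepsilon}\,dW_t,\qquad \varepsilon\to0,\quad \frac\varepsilon\delta\to\infty .\tag{1}$$

For $b=-\nabla V$ this is Zwanzig's model [Z] of motion in the rough landscape $V(x)+\varepsilon Q(x/\delta)$. Put $w=e^{-Q}$. Let $\bar\rho$ be the mean of $w$, and $\bar A$ the homogenized matrix of $\nabla\cdot w\nabla$. Set $M=\bar A/\bar\rho$ and $|v|_*^2=v\cdot M^{-1}v$.

For periodic $Q$, the process satisfies a large deviation principle (LDP) [FS, DS] with rate

$$S_{\rm hom}(\phi)=\frac14\int_0^T|\dot\phi-Mb(\phi)|_*^2\,dt .$$

Dupuis, Spiliopoulos and Wang [DSW] constructed an asymptotically optimal importance sampler for that case, using the corrector. They conjectured both results for stationary ergodic $Q$ in dimension one [DSW, §6.2].

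The strongest later statements I know are those of Spiliopoulos. Theorem 3.5 of [S1] asserts the quenched LDP with rate $S_{\rm hom}$ for stationary ergodic media in all dimensions, with no scale condition beyond $\varepsilon/\delta\to\infty$. The importance sampling analysis in [S2] is built on it. Theorem 2 below gives counterexamples within the hypotheses of [S1], so that statement needs further assumptions. In the different regime $\delta=\varepsilon$, a quenched LDP with a non-explicit rate is known [LS, KRV, AT].

The obstruction is as follows. Large deviations of (1) are decided on the length scale $\varepsilon$. A cell of that size is atypical with probability about $\exp(-C(\varepsilon/\delta)^d)$, and a macroscopic ball contains about $\varepsilon^{-d}$ cells. Atypical cells are too sparse to affect travel. However, the process can wait in a single one for a macroscopic time.

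### 1.2. The rate function

We write $\mathbf P,\mathbf E$ for the environment and $P,E$ for the diffusion in a fixed environment. Except in Theorem 2(c), we assume:

**(H)** $Q$ is stationary and bounded by a deterministic constant. Its realizations are $C^2$ with bounded derivatives. Its restrictions to sets at distance greater than $1$ are independent.

Let $w_-$ and $w_+$ be the essential infimum and supremum of $w(0)$. Put

$$N=1/\varepsilon,\qquad \ell=\varepsilon/\delta,\qquad w_\ell(z)=w(\ell z).$$

Limits are taken along a deterministic family with $N,\ell\to\infty$ and

$$\ell^d/\log N\to\alpha\in[0,\infty].$$

Every sequence with $N,\ell\to\infty$ has such a subsequence. The rescaled process $Z_t=NX_{\varepsilon t}$ has generator

$$\mathcal L=w_\ell^{-1}\nabla\cdot w_\ell\nabla+b(\varepsilon z)\cdot\nabla .$$

For a constant drift $c$, write $\nabla_cf=\nabla f-cf/2$. The principal Dirichlet eigenvalue of $-\mathcal L$ in a domain $D$ is then

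$$\lambda^\ell(c,D)=\inf_{f\in H^1_0(D)}\frac{\int w_\ell|\nabla_cf|^2}{\int w_\ell f^2}.$$

With $\square_K=(-K/2,K/2)^d$, define the cost of a trap of level $s$ by

$$J(c,s)=\inf_{K>0}\ \liminf_{\ell\to\infty}\ -\ell^{-d}\log\mathbf P\big(\lambda^\ell(c,\square_K)<s\big).$$

With the convention $d/0=\infty$, set

$$\lambda_\alpha(c)=\inf\{s:J(c,s)<d/\alpha\}\quad(\alpha<\infty),\qquad \lambda_\infty(c)=\tfrac14\,c\cdot Mc .$$

We will see that $\lambda_\alpha\le\lambda_\infty$. Put $\beta_\alpha=(\lambda_\infty-\lambda_\alpha)^{1/2}$. The effective Hamiltonian and its Legendre transform in $p$ are

$$H_\alpha(c,p)=\max\{p\cdot M(p+c),\,-\lambda_\alpha(c)\},$$

$$L_\alpha(c,v)=\tfrac14|v-Mc|_*^2-\big(\beta_\alpha(c)-\tfrac12|v|_*\big)_+^2 .$$

**Theorem 1 (the LDP in all regimes).** Almost surely, for all $b$, all $T$ and all starting points $X_0\to x$, the process $X$ satisfies the LDP in $C([0,T];\mathbb R^d)$ with speed $1/\varepsilon$ and good rate function

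$$S_\alpha(\phi)=\int_0^TL_\alpha\big(b(\phi),\dot\phi\big)\,dt .$$

Here $S_\alpha(\phi)=\infty$ unless $\phi\in H^1$ and $\phi(0)=x$.

Say that $Q$ *has plateaus* if $w_-<w_+$ and, for all $L,\eta>0$ and both signs, $\mathbf P(\sup_{\square_L}|w-w_\pm|<\eta)>0$. An example is

$$Q=2\,\zeta*\mathbf 1_{\mathbb R^d\setminus O}.\tag{2}$$

Here $O$ is the union of the balls of radius $1/4$ around a Poisson process of intensity $\mu$, and $\zeta$ is a smooth probability density supported in $B_{1/4}$.

**Theorem 2 (the threshold is sharp).**

(a) $\lambda_\alpha$ is nondecreasing in $\alpha$, the function $\sqrt{\lambda_\alpha}$ is $\frac12$-Lipschitz, and $\lambda_\alpha(tc)=t^2\lambda_{\alpha/t^d}(c)$ for $t>0$.

(b) If $Q$ has plateaus, then for $c\ne0$

$$\lambda_0(c)=\frac{w_-w_+}{(w_-+w_+)^2}\,|c|^2<\lambda_\infty(c).$$

In this case the LDP with rate $S_{\rm hom}$ holds for every $b$ if and only if $\alpha=\infty$.

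(c) Under ergodicity alone, no scale separation suffices. For any $\delta(\varepsilon)\ll\varepsilon$, there is a stationary mixing $Q$, smooth and bounded with bounded derivatives, for which the LDP with rate $S_{\rm hom}$ fails almost surely with $b\equiv e_1$.

In all the random-medium experiments of [DSW], $\ell/\log N$ lies between $1$ and $2$, so finite $\alpha$ is a natural regime. The fields used there are Gaussian, however, and unbounded fields are not treated here.

### 1.3. Simulation

We want to estimate $EF$, where $F=e^{-Nh(X_T)}$ and $X_0=x$. We allow two kinds of $h$:

- $h$ is Lipschitz;
- $F=\mathbf 1\{X_T\in\mathcal A\}$, where $S_\alpha$ has the same finite infimum over paths ending in the interior of $\mathcal A$ as over paths ending in its closure.

Then $\varepsilon\log EF\to-G$, where $G=\inf_\phi[S_\alpha(\phi)+h(\phi(T))]$. A sampling law $\bar P$ gives the unbiased estimator $\Gamma=F\,dP/d\bar P$. By Jensen's inequality, the best possible decay rate of $\bar E\,\Gamma^j$ is $jG$.

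Following [DW, DSW], a *subsolution* is a function $U\in C^2([0,T]\times\mathbb R^d)$ with bounded first and second derivatives such that

$$\partial_tU\ge H_\alpha(b,-\nabla U),\qquad U(T,\cdot)\le h .$$

**The local sampler.** Fix $U$ and $\gamma>0$. Put $r_0=1+\ell^{-d}\log N$, and choose $r\le\log N$ with $r/r_0\to\infty$. The choice $r=\log N$ always works. Let $\vartheta=e^{-\sqrt{rr_0}}$.

The simulation proceeds in stages. If a stage starts at time $\tau$ from $Z_\tau=z$, set

$$p=-\nabla U(\varepsilon\tau,\varepsilon z),\qquad \Lambda=\partial_tU(\varepsilon\tau,\varepsilon z)+\gamma,$$

and solve the linear problem

$$(\Lambda-\mathcal L)\Phi=\vartheta\, e^{p\cdot(\,\cdot\,-z)}\ \text{ in }B_r(z),\qquad \Phi=e^{p\cdot(\,\cdot\,-z)}\ \text{ on }\partial B_r(z).\tag{3}$$

Add the drift $2\nabla\log\Phi$ to $Z$ until it leaves $B_r(z)$ or time $r$ elapses. Then start the next stage. Once a stage would start with $|z|>N\log N$, stop adding drift. In the original coordinates, each stage uses the medium only in a ball of radius $\varepsilon r\le\varepsilon\log(1/\varepsilon)$.

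**Theorem 3 (optimal sampling in all regimes).** Let $\alpha\in[0,\infty]$. Almost surely the local sampler is well defined for small $\varepsilon$, and

$$\Gamma\le\exp\{-N(U(0,x)-\gamma T-o(1))\}$$

uniformly over paths with $\sup|X|\le\log N$. For every integer $j\ge2$,

$$\liminf\,-\varepsilon\log\bar E\,\Gamma^j\ \ge\ G+(j-1)\big(U(0,x)-\gamma T\big).\tag{4}$$

Moreover $\sup_UU(0,x)=G$. There is a deterministic choice of $U_\varepsilon,\gamma_\varepsilon$ for which $\varepsilon\log\bar E\,\Gamma^j\to-jG$ almost surely, for all $j$.

**The corrector sampler.** Let $\chi$ be the vector of correctors of $\nabla\cdot w\nabla$, and put $\Psi(z)=z+\chi(\ell z)/\ell$. The scheme of [DSW] adds to $Z$ the drift $-2\nabla\Psi(Z_t)^{\mathsf T}\nabla U(\varepsilon t,\varepsilon Z_t)$. For $d\ge2$ this may be unbounded, and we switch it off when $|X|$ reaches $\log N$. For $d=1$ we have $\Psi'=e^{Q(\ell z)}/\mathbf Ee^{Q(0)}$, and we use the scheme exactly as conjectured.

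**Theorem 4 (the conjectured sampler).**

(a) If $\alpha=\infty$, the corrector sampler almost surely satisfies (4) with $\gamma=0$.

(b) Let $\alpha<\infty$, $d=1$, $b=0$, $x=0$ and $T=1$. Take $Q$ as in (2), with $\mu$ so large that $\mathbf Ee^{Q(0)}\le2$. For $p>0$ and the event $\{X_1\ge2Mp\}$, the function $U(t,y)=Mp^2(1+t)-py$ is a subsolution with $U(0,0)=G$. Nevertheless, for all large $p$, the variance of the corrector sampler almost surely grows exponentially in $1/\varepsilon$.

In (b) we have $S_\alpha=S_{\rm hom}$. The conjectured sampler can therefore fail even when the conjectured rate function is correct.

**Earlier ideas used.** The link between waiting in traps and flat pieces of effective Hamiltonians is classical at a fixed ratio of scales [Sz, AT]. Localizing eigenvalues and balancing their cost against volume was done for Schrödinger operators in [GK, AC]. We also use the coarse-grained matrices of [DMM, AKM].

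## 2. Preliminaries

Constants $C$ and $\kappa>0$ may depend on the fixed data, but not on $\varepsilon$ or on the realization of $Q$.

### 2.1. Standard estimates

The following facts use only $w_-\le w\le w_+$ and the bound on the drift [Ar, SC].

**(F1)** For $t\le1$, the transition density of $Z$ is at most $Ct^{-d/2}e^{-|z-y|^2/Ct}$. For all $t$,
$$P_z\Big(\sup_{s\le t}|Z_s-z|\ge R\Big)\le Ce^{Ct-R^2/Ct}.$$

**(F2)** For each $K>0$, the time-one density of $Z$ killed outside $B_{2K}(z)$ is at least $1/C_K$ on $B_K(z)\times B_K(z)$. Chaining gives the following for $t\ge1$ and $|y-z|\le Kt$. From any point of $B_1(z)$, with probability at least $e^{-C_Kt}$, the process stays within $C_K$ of the segment $[z,y]$ and lies in $B_1(y)$ at time $t$.

**(F3)** Solutions of $(\Lambda-\mathcal L)u=g$, with $\Lambda$ and $g$ bounded, satisfy the local boundedness and interior Hölder estimates. Positive solutions with $g=0$ satisfy Harnack's inequality. For $b=0$, the heat kernels relative to $w_\ell\,dz$ are equicontinuous for times bounded away from zero.

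A *medium* is a measurable pair $(A,\rho)$, with $A$ symmetric, such that $\rho$ and the eigenvalues of $A$ lie in $[w_-,w_+]$. We identify $w$ with $(wI,w)$. Under local G-convergence of $A$ and weak-$*$ convergence of $\rho$, media form a compact metrizable space. We use the following standard properties [DM, JKO].

For a cube $\square$, define the matrix $\mathbf a(\square)$ by

$$\xi\cdot\mathbf a(\square)\xi=\min_{\varphi\in H^1_0(\square)}\frac1{|\square|}\int_\square A(\xi+\nabla\varphi)\cdot(\xi+\nabla\varphi),$$

and let $\rho(\square)$ be the mean of $\rho$ on $\square$. Both are continuous in the medium, and their values on small dyadic cubes determine it. The matrix $|\square|\mathbf a(\square)$ is subadditive and at most $\int_\square A$. Energies $\int gA\nabla u\cdot\nabla u$, with continuous $g\ge0$, are jointly lower semicontinuous in the medium and in $u$ for the weak $H^1$ topology.

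**(F4)** Suppose $w_n\to(\bar A,\bar\rho)$, the drifts are bounded and tend locally uniformly to a constant $c$, and $\Lambda_n\to\Lambda$. Then locally bounded solutions of $\mathcal L_nu_n=\Lambda_nu_n$ converge locally uniformly, along subsequences, to solutions of
$$M:\nabla^2u+Mc\cdot\nabla u=\Lambda u,$$
and $w_n\nabla u_n\rightharpoonup\bar A\nabla u$. For convergent starting points, the diffusions converge in law to Brownian motion with covariance $2M$ and drift $Mc$.

### 2.2. Good points

For the medium $w$, put $e(\square)=|\mathbf a(\square)-\bar A|+|\rho(\square)-\bar\rho|$. Then

$$\mathbf P\big(e(\square_L)>t\big)\le C\exp(-t^CL^d/C),\qquad 0<t\le1.\tag{5}$$

To see this, recall from [AKM, Chapter 2] the dual matrix $\mathbf a_*(\square)\le\mathbf a(\square)$, for which $|\square|\mathbf a_*^{-1}(\square)$ is subadditive. It is proved there that $\mathbf E\mathbf a(\square_{3^n})\to\bar A$ and $\mathbf E\mathbf a_*^{-1}(\square_{3^n})\to\bar A^{-1}$, at a rate algebraic in $3^n$.

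Cut $\square_L$ into cubes of side of order $t^{-C}$, leaving a negligible boundary layer. Split them into boundedly many independent families. Subadditivity and Hoeffding's inequality bound both $\mathbf a(\square_L)$ and $\mathbf a_*^{-1}(\square_L)$ from above, and they control $\rho(\square_L)$. This gives (5). For $d=1$, $\mathbf a$ is a harmonic mean and Hoeffding's inequality applies directly.

Let $\hat\ell$ be the power of $2$ in $(\ell/2,\ell]$. Call a dyadic cube of side $\hat\ell$ *$k$-good* if $e(\square)\le1/k$ for every dyadic cube $\square$ within distance $k\hat\ell$ of it whose side lies in $[2^{-k}\hat\ell,\hat\ell]$. A point $z$ is *$k$-good* if $\ell z$ lies in a $k$-good cube, and *$k$-bad* otherwise.

By (5), a point is $k$-bad with probability at most $e^{-\kappa_k\ell^d}$ for large $\ell$. By compactness,

$$z_n\text{ is }k_n\text{-good at scale }\ell_n,\quad k_n\to\infty\quad\Longrightarrow\quad w_{\ell_n}(z_n+\cdot)\to(\bar A,\bar\rho).\tag{6}$$

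**Lemma 5.** Given $k,K$ and $\theta>0$, there is $C_1$ such that almost surely, for small $\varepsilon$, the following holds. If $z_1,\dots,z_n\in B_{2N\log N}$ have mutual distances greater than $\sqrt d$ and $|z_{i+1}-z_i|\le K$, then at most $\theta n+C_1\ell^{-d}\log N$ of them are $k$-bad.

*Proof.* The points correspond to distinct dyadic cubes, and there are at most $(N\log N)^dC^n$ such sequences of cubes. By finite range of dependence, $j$ given distinct cubes are all bad with probability at most $e^{-\kappa j\ell^d}$. The failure probability is therefore at most

$$(N\log N)^dN^{-\kappa C_1}\sum_{n\ge1}\big(2Ce^{-\kappa\theta\ell^d}\big)^n.$$

It suffices to consider large dyadic $N$ and $\ell$. For large $C_1$ the bound is summable over these, and Borel–Cantelli applies. ∎

Take $n=1$ and $\theta=1/2$. If $\alpha=\infty$, it follows that for each $k$ all points of $B_{2N\log N}$ are eventually $k$-good.

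## 3. The best available trap

The triangle inequality and a change of variables give

$$\Big|\sqrt{\lambda^\ell(c,D)}-\sqrt{\lambda^\ell(c',D)}\Big|\le\tfrac12|c-c'|,\qquad \lambda^{t\ell}(tc,D/t)=t^2\lambda^\ell(c,D).\tag{7}$$

In particular $J(tc,t^2s)=t^{-d}J(c,s)$.

If $\sum\zeta_i^2=1$, then $\sum|\nabla_c(\zeta_if)|^2=|\nabla_cf|^2+f^2\sum|\nabla\zeta_i|^2$. Hence

$$\lambda^\ell(c,D)\ge\min_z\lambda^\ell(c,z+\square_K)-CK^{-2},\tag{8}$$

where the minimum is over those $z\in\frac K2\mathbb Z^d$ whose cube meets $D$.

For a general medium, define $\lambda(c,\square_K)$ using the quotient $\int A\nabla_cf\cdot\nabla_cf/\int\rho f^2$. The next lemma shows that a trap occurring at one large scale can be reproduced at all much larger scales, at essentially the same cost per unit volume.

**Lemma 6.** The eigenvalue $\lambda(c,\square_K)$ is continuous in the medium. Given $c,K$ and $0\le s<s'$, there are $n_0,\ell_0$ such that for every $\ell_1\ge\ell_0$,

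$$\limsup_{\ell\to\infty}-\ell^{-d}\log\mathbf P\big(\lambda^\ell(c,\square_K)<s'\big)\le-\ell_1^{-d}\log\frac{\mathbf P(\lambda^{\ell_1}(c,\square_K)\le s)}{n_0}.$$

*Proof.* Substitute $f=e^{c\cdot z/2}u$. Lower semicontinuity of $\lambda$ then follows from that of weighted energies and from Rellich's theorem.

*Reduction to finitely many tests.* Take $f\in C_c^\infty(\square_K)$, and divide $\square_K$ into $m^d$ equal cubes $\square$ with centres $z_\square$. With $\xi_\square=\nabla_cf(z_\square)$, define a continuous function of the medium by

$$Y_{f,m}=\sum_\square|\square|\big[\xi_\square\cdot\mathbf a(\square)\xi_\square-s'f(z_\square)^2\rho(\square)\big].$$

Let $\tilde f$ be obtained by adding to $f$, in each $\square$, the minimizer defining $\xi_\square\cdot\mathbf a(\square)\xi_\square$. Poincaré's inequality gives $\|\tilde f-f\|_{L^2}\le C_f/m$. Thus, uniformly in the medium,

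$$\int\big(A\nabla_c\tilde f\cdot\nabla_c\tilde f-s'\rho\tilde f^2\big)\le Y_{f,m}+C_f/m .$$

We use only $m\ge C_f$. Then $Y_{f,m}<-1$ implies $\lambda<s'$.

Conversely, suppose a medium has $\lambda<s'$. Choose a smooth $f$ with $\int(A\nabla_cf\cdot\nabla_cf-s'\rho f^2)=-5$. Since $|\square|\mathbf a(\square)\le\int_\square A$, we get $Y_{f,m}<-4$ for large $m$.

This proves upper semicontinuity of $\lambda$. It also shows that the compact set $\{\lambda\le s\}$ is covered by a finite number $n_0$ of the open sets $\{Y_{f,m}<-4\}$. For each $\ell_1$, one of these tests therefore satisfies

$$\pi:=\mathbf P\big(Y_{f,m}(w_{\ell_1})<-4\big)\ge\mathbf P\big(\lambda^{\ell_1}(c,\square_K)\le s\big)/n_0 .$$

*Replication.* In the layer of width $1/\ell_1$ inside each $\partial\square$, replace $w_{\ell_1}$ by $w_+$ when computing $\mathbf a(\square)$, and by $w_-$ when computing $\rho(\square)$. Call the resulting summands $Y_\square$. They are independent, and they dominate the original summands.

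By Meyers' $L^{2+\kappa}$ gradient estimate for the minimizers, this modification changes the sum by at most $1$ once $\ell_1\ge\ell_0$. Hence $\mathbf P(\sum_\square Y_\square<-3)\ge\pi$.

Now let $\ell\to\infty$. Each cube $\ell\square$ contains $n=\lfloor\ell/\ell_1\rfloor^d$ disjoint translates of $\ell_1\square$, which fill all but a vanishing fraction of it. They supply copies $Y_{\square,1},\dots,Y_{\square,n}$ of $Y_\square$, independent over both indices.

With probability at least $\pi^n$, we have $\sum_\square Y_{\square,i}<-3$ for every $i$. On that event, subadditivity gives

$$Y_{f,m}(w_\ell)\le\frac1n\sum_{i,\square}Y_{\square,i}+o(1)<-1,$$

and so $\lambda^\ell(c,\square_K)<s'$. ∎

In the medium $(\bar A,\bar\rho)$, the eigenvalue $\lambda(c,\square_K)$ decreases to $\lambda_\infty(c)$ as $K\to\infty$. By continuity and (6), $J(c,s)=0$ for $s>\lambda_\infty(c)$. Thus $\lambda_\alpha\le\lambda_\infty$. Together with (7) and the definition of $\lambda_\alpha$, this proves Theorem 2(a).

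**Proposition 7.** Almost surely, both of the following hold.

(i) $\lambda^\ell(c,B_{2N\log N})\ge\lambda_\alpha(c)-o(1)$, locally uniformly in $c$.

(ii) For every $c$ and $s>\lambda_\alpha(c)$, there is $K$ with the following property. For every ball $B$ and all small $\varepsilon$, the ball $NB$ contains a cube $\square$ of side $K$ with $\lambda^\ell(c,\square)<s$.

*Proof.* By (7), it suffices to treat countably many $c,s$ and balls, and we may round $\ell$ to an integer. We may also round $N$ up to a power of $2$ in (i), and to an integer in (ii). Write $\pi_\ell=\mathbf P(\lambda^\ell(c,\square_K)<s)$.

(i) Fix $K$ and $0<s<\lambda_\alpha(c)$. We claim that eventually

$$\pi_\ell\le N^{-d-\kappa}e^{-\kappa\ell^d}.\tag{9}$$

If $\alpha=0$, then $\pi_\ell=0$ for all large $\ell$. Otherwise Lemma 6 would give $J(c,s')<\infty$ for some $s'<\lambda_0(c)$.

If $\alpha=\infty$, the event defining $\pi_\ell$ forces the origin to be $k$-bad for some fixed $k$, by (6) and continuity. This gives (9).

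If $0<\alpha<\infty$, take $s<s_1<\lambda_\alpha(c)$. For $t<1$ close to $1$, (7) gives

$$J(c,s)\ge J(tc,t^2s_1)=t^{-d}J(c,s_1)>d/\alpha,$$

and (9) follows again.

Now apply a union bound over the $O((N\log N)^d)$ cubes in (8), and then Borel–Cantelli. We obtain the lower bound $s-CK^{-2}$. Let $K\to\infty$ and $s\uparrow\lambda_\alpha(c)$. Local uniformity in $c$ follows from (7).

(ii) The ball $NB$ contains $\kappa N^d$ independent cubes of side $K$. So the failure probability is at most $(1-\pi_\ell)^{\kappa N^d}$.

If $\alpha<\infty$, choose $s_1<s$ with $J(c,s_1)<d/\alpha$. Lemma 6 then gives $K$ with $\limsup-\ell^{-d}\log\pi_\ell<d/\alpha$. Hence $\pi_\ell\ge N^{-d+\kappa}$ eventually. There are $O(\log N)$ values of $\ell$ for each $N$, so the failure probabilities are summable.

If $\alpha=\infty$, then (6) and continuity give $1-\pi_\ell\le e^{-\kappa\ell^d}$ for large $K$. The failure probabilities are again summable. ∎

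From now on, fix an environment in which Proposition 7 holds, and in which Lemma 5 holds for all rational parameters.

## 4. The local problem

The next estimate yields both the large deviation upper bound and the efficiency of the sampler.

**Proposition 8.** Fix $\gamma>0$ and a bound on $|p|+|\Lambda|$. For small $\varepsilon$ the following holds whenever $|z_0|\le N\log N$ and $\Lambda\ge H_\alpha(b(\varepsilon z_0),p)+\gamma$. Problem (3) centred at $z_0$ has a unique solution, and

$$\Phi(z_0)\le\tfrac12,\qquad \Phi(z)\ge\kappa\vartheta\,e^{p\cdot(z-z_0)}\quad\text{on }\overline{B_r(z_0)} .$$

*Proof.* Put $c=b(\varepsilon z_0)$ and $D=B_{C_0r}(z_0)$, where $C_0$ is large in terms of $M$. On $D$, the function $\tilde b=b(\varepsilon\,\cdot)-c$ tends to zero uniformly.

*Step 1: coercivity.* Under the substitution $f=e^{c\cdot z/2}u$, the operator $\Lambda-\mathcal L$ corresponds to the form

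$$\mathcal B(f,g)=\int w_\ell\big[\nabla_cf\cdot\nabla_cg-(\tilde b\cdot\nabla_cf)g+\Lambda fg\big].$$

Since $\Lambda\ge-\lambda_\alpha(c)+\gamma$, Proposition 7(i) gives

$$\mathcal B(g,g)\ge\kappa\|g\|_{H^1}^2,\qquad g\in H_0^1(D).\tag{10}$$

So Dirichlet problems in subdomains of $D$ are uniquely solvable, and the maximum principle and Feynman–Kac formula apply. With $\sigma$ the exit time from $B_r(z_0)$,

$$\Phi(z)=E_z\Big[e^{p\cdot(Z_\sigma-z_0)-\Lambda\sigma}+\vartheta\int_0^\sigma e^{p\cdot(Z_t-z_0)-\Lambda t}dt\Big].\tag{11}$$

Restrict this expectation to the event that $Z$ stays in $B_1(z)$ for one unit of time. By (F2), this gives the lower bound on $\Phi$.

For $y\in\mathbb Z^d\cap B_{r+\sqrt d}(z_0)$, let $g_y$ be a smooth cutoff equal to $1$ on $B_{2\sqrt d}(y)$ and supported in $B_{3\sqrt d}(y)$. Let $u_y\in H_0^1(D)$ solve $(\Lambda-\mathcal L)u_y=g_y$, and put $f=e^{c\cdot(z-y)/2}u_y>0$. By (10), $\|f\|_{L^2}\le C$. By (F3), $f\le C$ at distance at least $1$ from $\partial D$. We will prove

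$$u_y(z_0)\,e^{p\cdot(y-z_0)}\le e^{Cr_0-\kappa|y-z_0|}.\tag{12}$$

Put $\nu=(\Lambda+\frac14c\cdot Mc)^{1/2}$ and $\nu_p=|M^{1/2}(p+c/2)|$. The inequality $\Lambda\ge p\cdot M(p+c)+\gamma$ says that $\nu^2\ge\nu_p^2+\gamma$. Hence $\nu\ge\nu_p+3\eta$ for a fixed $\eta>0$.

*Step 2: growth near every point.* Write $B^*_R(z)$ for balls in the norm $|\cdot|_*$. Suppose that $B^*_{2K}(z)\subset D$ avoids the support of $g_y$. For a cutoff $\zeta$ supported in this ball, the equation $\mathcal B(f,\zeta^2f)=0$ gives

$$\mathcal B(\zeta f,\zeta f)\le C\int(|\nabla\zeta|^2+|\nabla\zeta|)f^2 .$$

By (10), the quantity $I(R)=\int_{B_R^*(z)}f^2$ therefore satisfies $I(R)\le C(I(R+1)-I(R))$. Iteration and Harnack's inequality yield

$$\max_{\overline{B^*_K(z)}}f\ge\kappa K^{-d/2}e^{\kappa K}f(z).\tag{13}$$

*Step 3: sharp growth near good points.* Take $K$ large, then $k$ large, then $\varepsilon$ small. If the point $z$ of Step 2 is $k$-good, we claim that

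$$\max_{\overline{B^*_K(z)}}f\ge e^{(\nu-\eta)K}f(z).\tag{14}$$

Suppose not. Take counterexamples with $k\to\infty$ and $\varepsilon\to0$, recentre them at the origin, and normalize $f(0)=1$. By (F3), (F4) and (6), a subsequence converges to a solution of $M:\nabla^2f=\nu^2f$ in $B^*_{2K}$.

In the coordinates $M^{-1/2}z$, the mean of this limit over the sphere of radius $K$ equals the mean of $e^{\nu K\omega_1}$ over $\omega\in S^{d-1}$. For large $K$ that mean exceeds $2e^{(\nu-\eta)K}$, uniformly for bounded $\nu$. This is a contradiction.

*Step 4: a chain that cannot return.* Choose $K$ so large that the factors in (13) and (14) both exceed the Harnack constant of $f$ for points at distance at most $\sqrt d$.

Starting from $z_0$, let $z_{i+1}$ maximize $f$ on $\overline{B^*_K(z_i)}$. Stop at the first $n$ with

$$|z_n-z_0|_*\ge|y-z_0|_*-3K .$$

Until then, Steps 2 and 3 apply. Each step multiplies $f$ by more than the Harnack constant, so the points have mutual distances greater than $\sqrt d$. In particular the chain stops, and Lemma 5 applies to it.

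At least $(1-\theta)n-Cr_0$ of the steps start at good points, and the others do not decrease $f$. For small $\theta$ we obtain

$$C\ge f(z_n)\ge f(z_0)\,e^{(\nu-2\eta)Kn-Cr_0}\ge f(z_0)\,e^{(\nu-2\eta)|y-z_0|_*-Cr_0}.$$

Since $(p+c/2)\cdot(y-z_0)\le\nu_p|y-z_0|_*$, this proves (12).

*Step 5: summation.* Itô's formula gives

$$u_y(z_0)=E_{z_0}\Big[e^{-\Lambda\sigma}u_y(Z_\sigma)+\int_0^\sigma e^{-\Lambda t}g_y(Z_t)\,dt\Big].$$

By (F2), $u_y\ge\kappa$ on $B_{\sqrt d}(y)$. To bound the first term of (11), sum (12) over the $y$ within $\sqrt d$ of $\partial B_r(z_0)$. For the second term, sum over all $y$. This gives

$$\Phi(z_0)\le Cr^de^{Cr_0-\kappa r}+C\vartheta e^{Cr_0},$$

which tends to zero because $r/r_0\to\infty$. ∎

Now run the stages with any bounded adapted parameters satisfying $\Lambda_i\ge H_\alpha(b(\varepsilon z_i),p_i)+\gamma$, where $z_i$ is the starting point of stage $i$. For fixed $\varepsilon$, the added drift is bounded by Schauder estimates, so Girsanov's theorem applies. Stage $i$ contributes to $dP/d\bar P$ the factor

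$$\frac{\Phi_i(z_i)}{\Phi_i(z_{i+1})}\exp\int_{\tau_i}^{\tau_{i+1}}\frac{\mathcal L\Phi_i}{\Phi_i}(Z_t)\,dt,\qquad\text{where }\ \frac{\mathcal L\Phi_i}{\Phi_i}\le\Lambda_i .$$

If the stage ends by exit, then $\Phi_i(z_{i+1})=e^{p_i\cdot(z_{i+1}-z_i)}$. At most $NT/r+1$ stages end otherwise. Each of those loses at most a factor $C/\vartheta$, and $(NT/r+1)\log(C/\vartheta)=o(N)$. Therefore, uniformly over paths,

$$\frac{dP}{d\bar P}\le e^{o(N)}\prod_i\tfrac12\exp\big\{-p_i\cdot(z_{i+1}-z_i)+\Lambda_i(\tau_{i+1}-\tau_i)\big\}.\tag{15}$$

## 5. Proof of Theorem 1

By (F1) and the Markov property, $X$ is exponentially tight. It therefore suffices to prove matching bounds for small balls around each path $\phi$ with $\phi(0)=x$.

**Upper bound.** Use (15) with $p_i=p$ and $\Lambda_i=H_\alpha(b(\varepsilon z_i),p)+\gamma$. For a bounded Borel set $B$, uniformly in the starting point,

$$E\big[e^{Np\cdot(X_t-X_0)};\,X_{[0,t]}\subset B\big]\le\exp\Big\{Nt\Big(\sup_{y\in B}H_\alpha(b(y),p)+\gamma\Big)+o(N)\Big\}.$$

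Let $p(\cdot)$ be a step function. Apply this estimate and the Markov property on the intervals of a fine partition, with $B$ the $\eta$-neighbourhood of the corresponding piece of $\phi$. Let $\varepsilon\to0$, then $\eta\to0$, and finally let the mesh and $\gamma$ tend to zero. Chebyshev's inequality gives

$$\lim_{\eta\to0}\limsup_{\varepsilon\to0}\varepsilon\log P(\|X-\phi\|_\infty<\eta)\le-\Big[\int p\cdot d\phi-\int H_\alpha(b(\phi),p)\,dt\Big].$$

Since $H_\alpha$ grows quadratically in $p$, the supremum of the bracket over step functions is infinite unless $\phi\in H^1$. For $\phi\in H^1$ the bracket is continuous in $p\in L^2$, so its supremum is $S_\alpha(\phi)$.

This representation also shows that $S_\alpha$ is lower semicontinuous. Its level sets are compact because $S_\alpha\ge\kappa\int|\dot\phi|^2-C$.

**Lower bound.** We combine two kinds of moves. Both estimates are uniform over starting points $Z_0\in B_1(Ny)$.

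*Travel.* Let $v\ne0$ and $t,\eta>0$. We claim that, for small $\varepsilon$, with probability at least

$$\exp\Big\{-N\Big(\int_0^tL_\infty(b(y+sv),v)\,ds+C\eta\Big)\Big\},\tag{16}$$

the path $X$ stays within $o(1)$ of $s\mapsto y+sv$, and $Z_{Nt}\in B_1(N(y+tv))$.

Put $z_i=Ny+iKv$. Require $Z$ to pass from $B_1(z_i)$ to $B_1(z_{i+1})$ in time $K$, staying within a distance $C_K$ of $z_i$.

For Brownian motion with covariance $2M$ and drift $Mc$, the Cameron–Martin formula shows that such a step has probability at least $e^{-KL_\infty(c,v)-o(K)}$. Take $K$ large and then $k$ large. By (F4) and (6), a step from a $k$-good point $z_i$ has probability at least $\exp\{-K(L_\infty(b(\varepsilon z_i),v)+\eta)\}$.

Every other step, including the last one with its adjusted duration, has probability at least $1/C_K$ by (F2). By Lemma 5, only $o(N)$ steps are of this kind. This proves (16).

*Rest.* Suppose that $B_{\eta N}(Ny)$ contains a cube $\square$ of side $K$ with $\lambda^\ell(b(y),\square)\le s$. We claim that with probability at least

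$$\exp\{-N(ts+C\eta)-C_K\},\tag{17}$$

the path $X$ stays within $C\eta$ of $y$ up to time $t$, and $Z_{Nt}\in B_1(Ny)$. This claim uses only (F1) and (F2).

By (F2), reaching $\square$ and returning from it, in time $O(\eta N)$, costs a factor $e^{-C\eta N-C_K}$. To estimate the cost of staying there, first freeze the drift at $c=b(y)$. Let $\psi\ge0$ be the principal eigenfunction in $\square$, with $\max\psi=1$. Then

$$P^c_z(Z_{[0,\tau]}\subset\square)\ge e^{-s\tau}\psi(z).$$

By (F1), $1=\max\psi\le C\int\psi$. So by (F2), after one unit of time spent near $\square$, the frozen process stays in $\square$ for a further time $\tau$ with probability at least $e^{-s\tau}/C_K$.

Along these paths the true drift differs from $c$ by at most $C\eta$. For this event $\mathcal E$, Girsanov's theorem and Hölder's inequality give $P(\mathcal E)\ge P^c(\mathcal E)^{1+\eta}e^{-C\eta(\tau+1)}$. This proves (17). By Proposition 7(ii), we may use it with $s=\lambda_\alpha(b(y))+\eta$.

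*Combining the moves.* For $v\neq0$, put $\theta=\min\{1,|v|_*/(2\beta_\alpha(c))\}$. Direct calculation gives

$$L_\alpha(c,v)=\theta L_\infty(c,v/\theta)+(1-\theta)\lambda_\alpha(c).$$

Approximate $\phi$ in $H^1$ by a polygonal path with nonzero slopes, and subdivide it finely. Replace each piece of slope $v$ by travel at velocity $v/\theta$ for the fraction $\theta$ of its duration, followed by rest.

The resulting paths converge uniformly to $\phi$, and their total costs converge to $S_\alpha(\phi)$. Now (16), (17) and the Markov property give the lower bound. An initial displacement $X_0-x=o(1)$ costs $e^{-o(N)}$ by (F2). ∎

## 6. Proof of Theorem 2(b) and (c)

Put $\lambda_*=w_-w_+|c|^2/(w_-+w_+)^2$, and choose coordinates in which $c=|c|e_1\ne0$.

*No medium does better than $\lambda_*$.* Let $g=\partial_1f-|c|f/2$ and $t=2w_-w_+|c|/(w_-+w_+)$. The quadratic form

$$w(g^2-\lambda_*f^2)+t\big(fg+\tfrac12|c|f^2\big)$$

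has discriminant $4\lambda_*(w-w_-)(w-w_+)\le0$, so it is nonnegative. Its second term equals $tf\partial_1f$ and integrates to zero. Thus $\lambda^\ell(c,D)\ge\lambda_*$ always.

*A step attains $\lambda_*$.* Let $w_{\rm step}$ equal $w_+$ on $\{z_1<0\}$ and $w_-$ on $\{z_1>0\}$. In dimension one, the function

$$f(z_1)=\exp\Big(-\frac{|c|}2\,\frac{w_+-w_-}{w_++w_-}\,|z_1|\Big)$$

has Rayleigh quotient exactly $\lambda_*$. Multiply it by a wide cutoff. For each $s>\lambda_*$, this gives $K$ such that $\lambda(c,\square_K)<s$ for every weight sufficiently close to $w_{\rm step}$ in $L^1(\square_K)$.

*The homogenized value is larger.* We have $w+w_-w_+/w\le w_-+w_+$, with strict inequality when $w_-<w<w_+$. A nonconstant continuous stationary field takes such values with positive probability. By the arithmetic–geometric mean inequality,

$$\mathbf Ew\;\mathbf Ew^{-1}<\frac{(w_-+w_+)^2}{4w_-w_+}.$$

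Since $\bar A\ge(\mathbf Ew^{-1})^{-1}I$, it follows that $\lambda_\infty(c)>\lambda_*$.

**Proof of (b).** Fix $s>\lambda_*$. Fill most of $\ell\square_K$ with cubes of a large fixed side, separated by corridors of width $2$. In each cube, require the plateau prescribed by $w_{\rm step}$. By independence this has probability at least $e^{-C\ell^d}$. It makes $w_\ell$ close to $w_{\rm step}$ in $L^1(\square_K)$. Thus $J(c,s)<\infty$, and $\lambda_0(c)=\lambda_*$.

By definition, $\lambda_\alpha\downarrow\lambda_0$ as $\alpha\downarrow0$. For finite $\alpha$, part (a) therefore gives $t^{-2}\lambda_\alpha(tc)\to\lambda_0(c)$ as $t\to\infty$. Hence $\beta_\alpha(tc)>0$ for large $t$.

If $b(x)=tc$, the constant path at $x$ has $S_\alpha<S_{\rm hom}$. Uniqueness of rate functions completes the proof. Note that $b$ may be the gradient of a smooth compactly supported function. ∎

**Proof of (c).** Choose $\varepsilon_n\downarrow0$ with $N_n\ge8^n$ and $\ell_n$ increasing, and put $R_n=n\ell_n$. Take independent Poisson processes $\Pi_n$ of intensities $(2^nR_n)^{-d}$. The *cubes of level $n$* are the cubes $y+\square_{R_n}$ with $y\in\Pi_n$. Almost surely, each bounded set meets only finitely many cubes.

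At each point, consider the highest level of a cube covering it. Set $\tilde Q=1$ if the point lies in the right half, in direction $e_1$, of a cube of that level. Otherwise, and at uncovered points, set $\tilde Q=0$. Let $Q=\zeta*\tilde Q$. This field is smooth, with values in $[0,1]$ and bounded derivatives. It is mixing, because it is a factor of independent Poisson processes.

Except with probability $C2^{-n}$, the point of $\Pi_n$ nearest the origin lies within distance $4^nR_n$, and its cube meets no other cube of level at least $n$. By Borel–Cantelli, this holds for all large $n$.

In the $Z$ coordinates, that cube has side $n$ and lies within $Cn4^n=o(N_n)$ of the origin. On it, $w_{\ell_n}$ is a translate of $w_{\rm step}$ outside layers of width $1/\ell_n$. Fix $s\in(\lambda_*,\lambda_\infty(e_1))$ and start at $x=0$. By (17),

$$\liminf_n\varepsilon_n\log P(\|X\|_\infty\le C\eta)\ge-Ts-C\eta .$$

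An LDP with rate $S_{\rm hom}$ would bound the left side above by $-T\lambda_\infty(e_1)+C\eta$. For small $\eta$ this is a contradiction. ∎

## 7. Proof of Theorem 3

By Taylor's formula, the exponent of stage $i$ in (15) equals

$$N\big[U(\varepsilon\tau_{i+1},\varepsilon z_{i+1})-U(\varepsilon\tau_i,\varepsilon z_i)\big]+\gamma(\tau_{i+1}-\tau_i)+O(r^2/N).$$

The factor $\frac12$ absorbs the error term. Let $t_*\le T$ be the macroscopic time at which the last stage ends. Then

$$dP/d\bar P\le\exp\big\{N\big[U(t_*,X_{t_*})-U(0,x)+\gamma T+o(1)\big]\big\}.$$

On $\{\sup|X|\le\log N\}$ we have $t_*=T$. The inequality $U(T,\cdot)\le h$ then gives the pathwise bound.

On the complement, both $F$ and $\Gamma$ are at most $e^{CN(1+\sup|X|)}$. By (F1), the complement contributes at most $e^{-\kappa N\log^2N}$ to $\bar E\,\Gamma^j=E[F\Gamma^{j-1}]$. Theorem 1, with Varadhan's lemma and (F1), gives $\varepsilon\log EF\to-G$. This proves (4).

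Next we construct nearly optimal subsolutions. For Lipschitz $h$ and $t\in[-1,T]$, let

$$\mathcal G(t,y)=\inf_{\phi(t)=y}\Big[\int_t^TL_\alpha(b(\phi),\dot\phi)\,ds+h(\phi(T))\Big].$$

Minimizers satisfy $\int_t^T|\dot\phi|^2\le C(T-t)$. For bounded $c,c'$, Theorem 2(a) gives $|L_\alpha(c,v)-L_\alpha(c',v)|\le C(1+|v|)|c-c'|$. Translating paths and using dynamic programming, we see that $\mathcal G$ is Lipschitz. Comparison with straight segments gives $\partial_t\mathcal G\ge H_\alpha(b,-\nabla\mathcal G)$ almost everywhere.

Let $\mathcal G^\eta$ be a mollification at scale $\eta$ that uses only earlier times. Since $H_\alpha$ is convex in $p$, the function

$$U=\mathcal G^\eta-C\eta(1+T-t)$$

is a subsolution, and $U(0,x)\ge G-C'\eta$.

For a set $\mathcal A$, apply this construction to $h_n=n\operatorname{dist}(\cdot,\mathcal A)$. The corresponding values increase to $G$, because $S_\alpha$ is a good rate function. Conversely, integrating the subsolution inequality along paths shows that $U(0,x)\le G$ always.

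Finally, take $U_n,\gamma_n$ with $U_n(0,x)-\gamma_nT\to G$. For each $n$, (4) holds with error $1/n$, for all $j\le n$, once $\varepsilon$ is below a positive random threshold. Choose deterministic $\varepsilon_n\downarrow0$ that lie below these thresholds with probability at least $1-2^{-n}$. Use $U_n,\gamma_n$ for $\varepsilon\in(\varepsilon_{n+1},\varepsilon_n]$. Borel–Cantelli and Jensen's inequality finish the proof. ∎

## 8. Proof of Theorem 4

We need a tail bound of volume order for the corrector. Bounds of this type appear in [GO]; we include a short derivation.

**Lemma 9.** For each $\eta>0$, $\ \mathbf P(\operatorname{osc}_{B_L}\chi>\eta L)\le Ce^{-\kappa L^d}$.

*Proof.* Let $v_R$ be the vector solution of $\nabla\cdot w\nabla v=0$ in $\square_R$ with boundary values $v(y)=y$. Compare it with the function glued from the corresponding minimizers on $m^d$ equal subcubes. The energy identity and Poincaré's inequality give

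$$R^{-d-2}\int_{\square_R}|v_R-y|^2\le C\big(m^{-2}+\max e(\square)\big),$$

where the maximum is over $\square_R$ and these subcubes.

Take $R_i=2^{i+2}L$ and $m_i=\lceil m_02^{ai}\rceil$, with $a>0$ small. By (5), outside an event of probability $Ce^{-\kappa L^d}$, the right side is at most $Cm_i^{-2}$ for all $i\ge0$. For a fixed $k$, we may also require that the origin be $k$-good at every scale $R\ge L$.

Choose $\theta$ small and then $k$ large. By (F4) and (6), every solution of $\nabla\cdot w\nabla u=0$ in $B_R$, for $R\ge L$, satisfies $\operatorname{osc}_{B_{\theta R}}u\le\theta^{1-a/2}\operatorname{osc}_{B_R}u$. Iterating this gives

$$\operatorname{osc}_{B_L}(v_{R_{i+1}}-v_{R_i})\le C2^{-ai/2}L/m_0,$$

with $C$ independent of $m_0$.

For small $a$ we have $\chi(y)=O(|y|^{1-a})$ almost surely ([AKM]; for $d=1$, use the explicit formula). The same iteration then shows that $v_{R_i}\to y+\chi$ on $B_L$, modulo constants.

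Finally, $L^{-1}\sup_{B_L}|v_{R_0}-y|$ is small for large $m_0$, by the $L^2$ bound and (F3). Sum over $i$ and take $m_0$ large. ∎

**Proof of (a).** Since $\alpha=\infty$, Lemma 9 and Borel–Cantelli over dyadic $N,\ell$ give, almost surely,

$$\sup_{|z|\le N\log N}\operatorname{osc}_{B_4(z)}(\Psi-\mathrm{id})\to0.\tag{18}$$

By Lemma 5 and (6), the media centred at these points converge uniformly to $(\bar A,\bar\rho)$. All limits below are uniform in such $z$.

*Local averaging.* Let $g$ be an entry of $\nabla\Psi-M$ or of $\nabla\Psi\nabla\Psi^{\mathsf T}-M$, multiplied by a smooth cutoff equal to $1$ on $B_1(z)$ and supported in $B_2(z)$. By (18), (F4) and the div–curl lemma, $w_\ell g\to0$ in distributions.

The Hölder and Caccioppoli estimates for $\Psi$ give $\int_{B_R(y)}|g|\le CR^{d-2+2a}$ for all $y$ and all $R\le1$, with some $a>0$. By (F1),

$$\sup_yE_y|g(Z_s)|\le Cs^{a-1},\qquad s\le1.$$

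The Markov property then gives $E_y(\int_0^t|g(Z_s)|ds)^m\le m!\,(Ct^a)^m$ for $t\le1$. Consequently the processes $I_t=\int_0^tg(Z_s)ds$ are tight in $C[0,1]$. Splitting $[0,1]$ into short intervals shows also that $\int_0^1|g(Z_s)|ds$ has bounded exponential moments of every order.

First let $b=0$. Equicontinuity of the heat kernels gives $\sup_y|E_yg(Z_s)|\to0$ for each $s>0$. Hence $\sup_{y,\,t\le1}|E_yI_t|\to0$, and

$$E_zI_t^2=2E_z\int_0^tg(Z_s)\,E_{Z_s}I_{t-s}\,ds\to0 .$$

With tightness, this shows that $\sup_{t\le1}|I_t|\to0$ in probability. The conclusion extends to bounded $b$, because the Girsanov density on $[0,1]$ is bounded in $L^2$.

*The likelihood ratio.* Put $p_t=-\nabla U(\varepsilon t,\varepsilon Z_t)$. Under $P$ we have $d\Psi(Z)=\nabla\Psi\,(b\,dt+\sqrt2\,dW)$. Therefore, integrating over the controlled period,

$$\log\frac{dP}{d\bar P}=-\int p_t\cdot d\Psi(Z_t)+\int\big(p_t\cdot\nabla\Psi\,b+|\nabla\Psi^{\mathsf T}p_t|^2\big)dt .\tag{19}$$

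Cut the path into stages that end when $Z$ has moved distance $1$ or time $1$ has elapsed. Continue until time $NT$, or until $|X|=\log N$. Let $n$ be the number of stages, and let $z_i,p_i,\tau_i$ be the values at the start of stage $i$.

Let $R_i$ be the supremum, over times $t$ in stage $i$, of the absolute difference between the increment of (19) and

$$-p_i\cdot(Z_t-z_i)+H_\infty(b(\varepsilon z_i),p_i)(t-\tau_i).$$

Within a stage, $p_t$ and $b$ vary by $O(\varepsilon)$. Freezing them produces a drift error $O(\varepsilon)\int(1+|\nabla\Psi|^2)dt$, and a martingale with quadratic variation $O(\varepsilon^2)\int|\nabla\Psi|^2dt$.

By (18) and local averaging, $R_i$ therefore tends to zero in conditional probability, with bounded exponential moments of every order. So for each $q$,

$$E[e^{qR_i}\mid\mathcal F_{\tau_i}]\le1+o(1)\quad\text{uniformly}.$$

By (F2), an untruncated stage lasts a full unit of time with conditional probability at least $\kappa$. Thus $P(n>m)\le e^{NT-\kappa m}$. Cauchy–Schwarz now gives, for every $q$,

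$$Ee^{q\sum_iR_i}\le\sum_m(1+o(1))^{m}P(n\ge m)^{1/2}=e^{o(N)}.\tag{20}$$

Taylor's formula and the subsolution inequality show that, on $\{\sup|X|<\log N\}$,

$$\Gamma\le\exp\Big\{-NU(0,x)+\sum_i(R_i+C\varepsilon)\Big\}.$$

The terms $C\varepsilon$ do not affect (20). By Hölder's inequality, for every $q>1$, this event contributes at most

$$e^{-(j-1)NU(0,x)+o(N)}(EF^q)^{1/q}$$

to $E[F\Gamma^{j-1}]$. By Theorem 1, the decay rate of $(EF^q)^{1/q}$ tends to $G$ as $q\downarrow1$.

The complementary event has probability at most $e^{-\kappa N\log^2N}$. All positive moments of $F$ and $dP/d\bar P$ under $P$ are at most $e^{CN\log N}$. For $d\ge2$ this follows from (20) and (F1). For $d=1$ it follows from (F1) and the boundedness of the control. So the complement is negligible, and (a) is proved. ∎

**Proof of (b).** Here $H_\alpha(0,p)=Mp^2$, $G=Mp^2$ and $M\le1$. The assertions about $U$ follow directly. Normalize $\Psi(0)=0$. By (19),

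$$\bar E\,\Gamma^2=E\Big[\exp\Big\{-p\Psi(Z_N)+p^2\int_0^N\Psi'(Z_t)^2dt\Big\};\ X_1\ge2Mp\Big].$$

The longest gap of the Poisson process in $[0,L]$ is almost surely asymptotic to $\mu^{-1}\log L$. Eventually $\ell\le(1+\alpha)\log N$. Hence $[0,\sqrt N]$ contains an interval $I$ of length $K=1/(4\mu(1+\alpha))$ on which $Q(\ell\,\cdot)\equiv2$. On $I$, the generator is $d^2/dz^2$ and $\Psi'^2\ge e^4/4>13$.

Restrict the expectation to paths that do the following.

1. They reach the middle third of $I$ at time $\sqrt N$. By (F2), this has probability $e^{-o(N)}$.
2. They stay in $I$ until time $N/2$. This has probability at least $\kappa e^{-\pi^2N/(2K^2)}$.
3. They end with $X_1\in(2Mp,2Mp+1/p)$. By Theorem 1, this has probability at least $e^{-2Mp^2N-o(N)}$.

On these paths, the ergodic theorem gives $p\Psi(Z_N)\le N(2Mp^2+1+o(1))$. Therefore

$$\liminf\varepsilon\log\bar E\,\Gamma^2\ \ge\ \frac{13}2p^2-4Mp^2-1-\frac{\pi^2}{2K^2}\ \ge\ \frac52p^2-1-\frac{\pi^2}{2K^2}.$$

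This is positive for large $p$. Since $\bar E\,\Gamma\le1$, the variance grows exponentially. ∎
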